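\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{eje}{\sc Example}[section]
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{remark}{\sc Remark}[section]
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}
\title[Markov's convergence theorem on Nikishin systems]{Markov's convergence theorem on Nikishin systems at every multi-index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{41A21, 42C05, 41A55, 26C10}
\begin{abstract}
Markov's theorem on the convergence of Pad\'e approximants is known for
Nikishin systems along multi-indices close to the diagonal. We remove this
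restriction. The type II Hermite--Pad\'e approximants converge to every
function of the system as soon as the total degree tends to infinity, for any
number of measures and with no regularity assumption. On a compact interval
the rate is the classical one, with a constant independent of the multi-index;
the first measure may also live on a half-line, if its moment problem is
determinate. The simultaneous Gaussian rules are uniformly stable and
convergent. The proof shows that each function of the second kind is dominated
by the geometric mean of its predecessors. We also prove a converse to a
theorem of Castillo and Gordillo-N\'u\~nez: among perfect systems of compactly
supported measures without atoms, Markov's monotonicity theorem holds measure
by measure only on Angelesco sets.
\end{abstract}
\maketitle

\section{Introduction}
Two theorems of A.~Markov are part of the foundations of the theory of
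orthogonal polynomials on the real line (OPRL). The first, from 1886, states
that the zeros move to the right under a deformation of the weight whose
logarithmic derivative is increasing (see \cite{M86} and
\cite[Theorem 6.12.1]{S75}). The second, from 1895, explains why those zeros
serve so well as poles and as quadrature nodes (see \cite{M95} and
\cite[Theorem 3.5.4]{S75}):
\begin{quote}
\emph{Let $\sigma$ be a finite positive measure with infinite support in a
compact interval $\Delta$. The Pad\'e approximants to
$$
\widehat\sigma(z)=\int\frac{\dd\sigma(x)}{z-x},
$$
whose denominators are the OPRL of $\sigma$, converge to $\widehat\sigma$
locally uniformly outside $\Delta$.}
\end{quote}
Stieltjes \cite{S94} reached the same conclusion on a half-line, provided that
the moment problem is determinate.

In the theory of multiple orthogonal polynomials (MOPRL), one wants to know
which systems of measures inherit each theorem. For the first theorem the
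question is Ismail's \cite[Problem 24.1.5]{I05}. Castillo and
Gordillo-N\'u\~nez \cite{CG25} proved that Angelesco sets inherit it, with an
independent deformation of each measure. They also gave an AT system that does
not, and began the study of the problem for Nikishin systems.

The second theorem can fail on Angelesco sets, even along the diagonal
\cite{GR81}. Its natural setting is the class introduced by Nikishin
\cite{N80}, who proved it for two measures and diagonal multi-indices. Write
$\bn=(n_1,\dots,n_m)$ and $n=n_1+\cdots+n_m$. Bustamante and L\'opez
Lagomasino \cite{BL92} treated any number of measures under the condition
$n_k\ge n/m-c$; see also \cite{DS95}. After proving that Nikishin systems are
perfect, Fidalgo Prieto and L\'opez Lagomasino \cite{FL11} obtained
convergence when
\begin{align}\label{eq:near}
n_k\ge \frac nm-c\,n^{\kappa},\quad k=1,\dots,m,\quad \kappa<1.
\end{align}
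They also proved that the simultaneous Gaussian rules of Borges \cite{B94}
converge on Riemann--Stieltjes integrable functions along the multi-indices
$(r,r+1,\dots,r+1)$.

Less is known away from the diagonal. The quadrature weights of a measure
whose index dominates the others have constant sign, which gives convergence
for that measure \cite{FIL04}. Along rays, and under regularity assumptions,
the $n$th root of the error has been described through a vector equilibrium
problem \cite{GRS97,FL06}. For $\bn=(n,0,\dots,0)$ the rules are product
integration rules at Gaussian nodes, studied by Sloan and Smith \cite{SS82}.
More recent work on general multi-indices concerns zeros and normality
\cite{KV26,K26}. To our knowledge, no convergence theorem covers all the
measures of the system at all multi-indices. The obstacle is that, when $n_k$
is small compared with $n$, the common denominator has received few conditions
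from the $k$th measure, and the corresponding weights have no evident sign.

We prove that no condition on the multi-indices is needed (see
Theorems~\ref{thm:cotes} and~\ref{maintheorem}):
\begin{quote}
\emph{For a Nikishin system with compactly supported generators, all the type
II Hermite--Pad\'e approximants and all the simultaneous Gaussian rules
converge whenever $n\to\infty$. The same is true when the first generator is a
determinate measure on a half-line.}
\end{quote}
The argument is not asymptotic. For each multi-index, after a reordering, the
functions of the second kind $\Psi_0,\Psi_1,\dots,\Psi_m$ satisfy
$$
|\Psi_k|\le C\,|\Psi_0\Psi_1\cdots\Psi_{k-1}|^{1/k}
$$
on compact sets away from the intervals, where $C$ does not depend on $\bn$.
From this we deduce that the $m$ quadrature rules are, up to a small error,
a single positive rule multiplied by the $m$ weight functions.

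\begin{eje}
Let $\sigma_1$ and $\sigma_2$ be Lebesgue measure on $[0,1]$ and $[-2,-1]$,
respectively. The zeros of the MOPRL are the common nodes of two rules, for
$$
\int_0^1 f(x)\,\dd x\quad\text{and}\quad
\int_0^1 f(x)\log\frac{x+2}{x+1}\,\dd x.
$$
Both rules converge for every continuous $f$ along $(r,2r)$, along $(r^2,r)$,
and along any sequence that wanders between the two axes. Moreover, with
finitely many exceptions among all multi-indices, every weight of both rules
is positive (see Proposition~\ref{prop:signs}).
\end{eje}

\begin{eje}
Let $\dd\sigma_1(x)=e^{-x}\,\dd x$ on $[0,\infty)$, and let $\sigma_2$ and
$\sigma_3$ be arbitrary finite positive measures with infinite supports in
$[-2,-1]$ and $[0,1]$. They may be singular or purely atomic, and need not be
regular in the sense of potential theory. The three approximants converge on
$\mathbb{C}\setminus[0,\infty)$ whenever $n_1+n_2+n_3\to\infty$.
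\end{eje}

In Section~\ref{sec:ext} we return to the first theorem of Markov and show that
the example in \cite{CG25} is not an accident. For compactly supported
measures without atoms, monotonicity under independent deformations
characterises Angelesco sets among perfect systems.

\section{Preliminary results}
Let $m\ge2$, let $\sigma_1,\dots,\sigma_m$ be finite positive Borel measures
on $\mathbb{R}$ with infinite supports, and let $\Delta_j$ be the convex hull
of $\supp\sigma_j$. We assume throughout that
$$
\Delta_j\cap\Delta_{j+1}=\emptyset,\quad j=1,\dots,m-1,
$$
that $\Delta_2,\dots,\Delta_m$ are compact, and that $\sigma_1$ has finite
moments. Thus $\Delta_1$ is a compact interval or a closed half-line. Put
$$
s_{j,j}=\sigma_j,\quad
\dd s_{j,k}(x)=\widehat s_{j+1,k}(x)\,\dd\sigma_j(x),\quad j<k.
$$
These measures have constant sign, and
$\mathcal{N}(\sigma_1,\dots,\sigma_m)=(s_{1,1},\dots,s_{1,m})$ is the Nikishin
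system they generate. With $w_1=1$ and $w_k=\widehat s_{2,k}$ for $k\ge2$, we
have $\dd s_{1,k}=w_k\,\dd\sigma_1$.

The letter $C$ denotes positive constants that may depend on the system and on
the compact sets under consideration, but never on the multi-index. We write
$A\asymp B$ when $A\le CB$ and $B\le CA$, and $\mathbb{P}_r$ for the real
polynomials of degree at most $r$. If $\tau$ is a measure of constant sign on
$\Delta_j$ and $K\subset\mathbb{C}\setminus\Delta_j$ is compact, then
\begin{align}\label{eq:harnack}
|\widehat\tau(z)|\asymp\int\frac{\dd|\tau|(x)}{1+|x|},\quad z\in K,
\end{align}
with constants independent of $\tau$. Indeed, $|z-x|\asymp1+|x|$, and the
angle under which $\Delta_j$ is seen from $z\in K$ stays away from $\pi$.

A multi-index $\bn$ has non-negative integer entries and sum $n\ge1$. Its
type II MOPRL is the monic polynomial $P=P_{\bn}$ of degree $n$ such that
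\begin{align}\label{eq:ortho}
\int x^\nu P(x)\,\dd s_{1,k}(x)=0,\quad 0\le\nu<n_k,\quad k=1,\dots,m.
\end{align}
It exists, is unique, and has simple zeros $x_1<\cdots<x_n$ in $\Delta_1$; this
is contained in Lemmas~\ref{lem:order} and~\ref{lem:second} below. Define the
Cotes numbers and the Hermite--Pad\'e approximants by
$$
\ell_i(x)=\frac{P(x)}{P'(x_i)(x-x_i)},\quad
\lambda_{k,i}=\int\ell_i\,\dd s_{1,k},\quad
R_{\bn,k}(z)=\sum_{i=1}^n\frac{\lambda_{k,i}}{z-x_i}.
$$
Division by $P$ and Lagrange interpolation give
\begin{align}
\int F\,\dd s_{1,k}&=\sum_{i=1}^n\lambda_{k,i}F(x_i),\quad
F\in\mathbb{P}_{n+n_k-1},\label{eq:exact}\\[5pt]
\widehat s_{1,k}(z)-R_{\bn,k}(z)
&=\frac1{P(z)}\int\frac{P(x)}{z-x}\,\dd s_{1,k}(x).\label{eq:error}
\end{align}

The only deep result that we quote is the following one, which is
\cite[Theorems 1.1 and 1.3]{FL11} applied to
$\mathcal{N}(\sigma_2,\dots,\sigma_m)$. Let $\mathcal{U}_{\bn}$ be the space of
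forms $p_1w_1+\cdots+p_mw_m$ with real polynomials $p_k$ of degree less than
$n_k$.

\begin{prop}[Fidalgo Prieto and L\'opez Lagomasino]\label{prop:FL}
Unless all the $p_k$ vanish, such a form has at most $n-1$ zeros on any
interval disjoint from $\Delta_2$. Moreover, for each $\bn$ there are a
permutation $\pi$, with $n_{\pi(1)}\ge\cdots\ge n_{\pi(m)}$, and a Nikishin
system $(r_{2,2},\dots,r_{2,m})=\mathcal{N}(\rho_2,\dots,\rho_m)$, generated by
measures of constant sign with infinite compact supports whose consecutive
convex hulls are disjoint, such that every element of $\mathcal{U}_{\bn}$ can
be written as
$$
w_{\pi(1)}\sum_{j=1}^m\widetilde p_j\widetilde w_j,\quad
\deg\widetilde p_j<n_{\pi(j)}.
$$
Here the $\widetilde p_j$ are real polynomials, $\widetilde w_1=1$, and
$\widetilde w_j=\widehat r_{2,j}$ for $j\ge2$.
\end{prop}

The first assertion shows that the $w_k$, and likewise the $\widetilde w_j$,
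are linearly independent over the polynomials. Changing signs, we take the
$\rho_j$ to be positive. We need the second assertion in a form that is
uniform in $\bn$.

\begin{lemma}\label{lem:order}
There is a finite list, each member of which consists of a permutation $\pi$, a
Nikishin system $\mathcal{N}(\rho_1,\dots,\rho_m)$ with $\rho_1=|s_{1,d}|$,
$d=\pi(1)$, and $\supp\rho_2\subset\Delta_2$, and real polynomials $g_{k,j}$
satisfying
\begin{align}\label{eq:g}
w_k=|w_d|\sum_{j=1}^m g_{k,j}\widetilde w_j\quad\text{on }\Delta_1,
\end{align}
with the following property. For every $\bn$ there is a member such that
$n_{\pi(1)}\ge\cdots\ge n_{\pi(m)}$, such that
$\deg g_{k,j}\le n_{\pi(j)}-n_k$ whenever $g_{k,j}\ne0$, and such that
\eqref{eq:ortho} is equivalent to the type II conditions for
$\mathcal{N}(\rho_1,\dots,\rho_m)$ at $(n_{\pi(1)},\dots,n_{\pi(m)})$.
\end{lemma}
\begin{proof}
Given $\bn$, let $n_k^*$ be the number of distinct values among
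$n_1,\dots,n_m$ that do not exceed $n_k$. Only finitely many multi-indices
$\bn^*$ arise. The entries of $\bn^*$ are positive and are ordered as those of
$\bn$, and $n_j^*-n_k^*\le n_j-n_k$ whenever $n_j^*\ge n_k^*$.

Apply Proposition~\ref{prop:FL} once to each $\bn^*$. The two spaces of forms
that occur there have the same dimension, so they coincide. In particular,
$\widehat\rho_2=\widetilde w_2$ is the quotient of an element of
$\mathcal{U}_{\bn^*}$ by $w_d$. It is therefore holomorphic outside $\Delta_2$,
and $\supp\rho_2\subset\Delta_2$. The representation of $w_k$ gives
\eqref{eq:g}, since $w_d$ has constant sign on $\Delta_1$. Comparing it with
the representation of $x^{n_k^*-1}w_k$ and using linear independence, we find
that every nonzero $g_{k,j}$ satisfies
$$
\deg g_{k,j}\le n^*_{\pi(j)}-n_k^*\le n_{\pi(j)}-n_k.
$$
Hence, on $\Delta_1$, the space $\mathcal{U}_{\bn}$ is contained in the space
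of forms $|w_d|\sum_j\widetilde p_j\widetilde w_j$ with
$\deg\widetilde p_j<n_{\pi(j)}$. Both have dimension $n$, and the last
assertion follows.
\end{proof}

Suppose now that $n_1\ge\cdots\ge n_m$, and put $N_k=n_k+\cdots+n_m$,
$N_{m+1}=0$, and $\Delta_0=\emptyset$. The functions of the second kind are
$$
\Psi_0=P,\quad
\Psi_k(z)=\int\frac{\Psi_{k-1}(x)}{z-x}\,\dd\sigma_k(x),\quad k=1,\dots,m.
$$
The next lemma is due to Gonchar, Rakhmanov, and Sorokin \cite{GRS97}. We
include a proof that allows $\Delta_1$ to be unbounded.

\begin{lemma}\label{lem:second}
Let $n_1\ge\cdots\ge n_m$, and let $P\in\mathbb{P}_n$ be a nonzero solution of
\eqref{eq:ortho}. For $0\le k\le m$, the function $\Psi_k$ has exactly
$N_{k+1}$ zeros in $\mathbb{C}\setminus\Delta_k$. They are simple and lie in
$\Delta_{k+1}$. Let $Q_{k+1}$ be the monic polynomial with these zeros, so that
$Q_{m+1}=1$. Then, for $1\le k\le m$,
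\begin{align}
\int x^\nu\Psi_{k-1}\,\dd s_{k,j}&=0,\quad 0\le\nu<n_j,\quad k\le j\le m,
\label{eq:chain}\\[5pt]
\int\frac{T\,\Psi_{k-1}}{Q_{k+1}}\,\dd\sigma_k&=0,\quad
T\in\mathbb{P}_{N_k-1},\label{eq:full}\\[5pt]
\int\frac{T(x)\Psi_{k-1}(x)}{Q_{k+1}(x)}\frac{\dd\sigma_k(x)}{z-x}
&=\frac{T(z)\Psi_k(z)}{Q_{k+1}(z)},\quad
T\in\mathbb{P}_{N_k},\quad z\notin\Delta_k.\label{eq:repro}
\end{align}
\end{lemma}
\begin{proof}
For $k=1$, \eqref{eq:chain} is \eqref{eq:ortho}. Suppose that it holds for $k$,
and let $j>k$ and $\nu<n_j$. As a function of $x$, the quotient
$(y^\nu-x^\nu)/(y-x)$ is a polynomial of degree less than $n_k$. Hence
\begin{align*}
\int y^\nu\Psi_k(y)\,\dd s_{k+1,j}(y)
&=\iint\frac{x^\nu\Psi_{k-1}(x)}{y-x}\,\dd\sigma_k(x)\,\dd s_{k+1,j}(y)\\[5pt]
&=-\int x^\nu\Psi_{k-1}\,\dd s_{k,j}=0.
\end{align*}

No $\Psi_k$ vanishes identically, because the supports are infinite. Let $W$
be a real polynomial of degree $M$ whose zeros lie outside $\Delta_k$ and are
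zeros of $\Psi_k$ of at least the same multiplicity. If $\deg T<n_k+M$, then
$T/W$ is the sum of a polynomial of degree less than $n_k$ and of partial
fractions at the zeros of $W$. Consequently
\begin{align}\label{eq:W}
\int\frac{T\,\Psi_{k-1}}{W}\,\dd\sigma_k=0,\quad \deg T<n_k+M,
\end{align}
and $\Psi_{k-1}$ changes sign at least $n_k+M$ times in $\Delta_k$. Start with
$k=m$ and $W=1$, and descend. We find that $\Psi_{k-1}$ has at least $N_k$ sign
changes in $\Delta_k$, for every $k$. An additional zero of any $\Psi_k$
outside $\Delta_k$, taken with its conjugate if it is not real, would in the
same way give $P$ more than $n$ zeros. This proves the statement on zeros, and
\eqref{eq:full} is \eqref{eq:W} with $W=Q_{k+1}$.

Finally, let $F=T/Q_{k+1}$ with $T\in\mathbb{P}_{N_k}$. As a function of $x$,
the quotient $(F(z)-F(x))/(z-x)$ is a polynomial of degree less than $N_k$
divided by $Q_{k+1}(x)$. Thus \eqref{eq:repro} follows from \eqref{eq:full}.
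\end{proof}

We shall have to use fractional powers of polynomials as test functions. They
can be replaced by polynomials, by keeping the right proportion of the zeros.
This is an elementary form of the discretisation of potentials used in
weighted approximation (see \cite{T94}).

\begin{lemma}\label{lem:thin}
Let $K\subset\mathbb{C}\setminus[a,b]$ be compact and let $0\le\theta\le1$. For
every nonzero polynomial $Q$ with all its zeros in $[a,b]$ there is a real
polynomial $T$ such that $\deg T\le\theta\deg Q$ and $|T|\asymp|Q|^\theta$ on
$K$, with constants depending only on $K$, $a$, and $b$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is monic. Let $N(y)$ count its zeros in $(-\infty,y]$,
and let $T$ be the monic polynomial whose zeros have counting function
$\lfloor\theta N(y)\rfloor$. With $E=\lfloor\theta N\rfloor-\theta N$,
integration by parts gives
$$
\log|T(z)|-\theta\log|Q(z)|
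=E(b)\log|z-b|-\int_a^bE(y)\frac{\partial}{\partial y}\log|z-y|\,\dd y.
$$
Since $|E|\le1$, the right-hand side is at most
$\bigl|\log|z-b|\bigr|+(b-a)/\dist(z,[a,b])$ in modulus.
\end{proof}

\section{Main results}
Four lemmas deal with ordered multi-indices, and Lemma~\ref{lem:order} then
transfers their conclusion to all the others. Until Theorem~\ref{thm:cotes} we
therefore assume that $n_1\ge\cdots\ge n_m$, and we keep the notation of
Lemma~\ref{lem:second}, with $Q_0=1$ and $Q_1=P$.

As is customary in the asymptotic theory \cite{GRS97,ALR05}, put
$$
H_k=\frac{Q_{k-1}\Psi_{k-1}}{Q_k},\quad 1\le k\le m+1.
$$
Then $H_1=1$, and $H_k$ is holomorphic and has no zeros outside $\Delta_{k-1}$.
For $1\le k\le m$, define
$$
\dd\tau_k=\frac{|H_k|}{|Q_{k-1}Q_{k+1}|}\,\dd\sigma_k,\quad
h_k=\int\frac{Q_k(x)^2}{1+|x|}\,\dd\tau_k(x),
$$
and put $h_0=1$. We normalise the polynomials by
$$
q_0=1,\quad q_k=h_0h_1\cdots h_{k-1}\,Q_k,\quad 1\le k\le m+1.
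$$
In particular, $q_1=P$ and $q_{m+1}$ is a positive constant.

\begin{lemma}\label{lem:basic}
Let $1\le k\le m$, and let $K\subset\mathbb{C}\setminus\Delta_k$ be compact.
For $z\in K$,
\begin{align}
|\Psi_k(z)|&\asymp\left|\frac{q_{k+1}(z)}{q_k(z)}\right|,
\label{eq:ratio}\\[5pt]
|T(z)|^2&\le C\,|q_k(z)|^2\int\frac{T^2}{|q_{k-1}q_{k+1}|}\,\dd\sigma_k,
\quad T\in\mathbb{P}_{N_k}.\label{eq:test}
\end{align}
\end{lemma}
\begin{proof}
The function $H_k/(Q_{k-1}Q_{k+1})$ has constant sign on $\Delta_k$, so
\eqref{eq:repro} reads
\begin{align}\label{eq:H}
\frac{T(z)}{Q_k(z)}H_{k+1}(z)=\pm\int\frac{T(x)Q_k(x)}{z-x}\,\dd\tau_k(x).
\end{align}
Taking $T=Q_k$ and using \eqref{eq:harnack}, we obtain $|H_{k+1}|\asymp h_k$ on
$K$, which is \eqref{eq:ratio}. For $k\ge2$, the same estimate at the preceding
level gives $|H_k|\asymp h_{k-1}$ on the compact interval $\Delta_k$; for $k=1$
this is trivial. Now \eqref{eq:H} and the Cauchy--Schwarz inequality yield
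$$
h_k^2\left|\frac{T(z)}{Q_k(z)}\right|^2
\le C\,h_k\int T^2\,\dd\tau_k
\le C\,h_kh_{k-1}\int\frac{T^2}{|Q_{k-1}Q_{k+1}|}\,\dd\sigma_k.
$$
By the definition of the $q_j$, this is \eqref{eq:test}.
\end{proof}

For $2\le k\le m$, let $\Gamma_k$ be an ellipse with foci at the end points of
$\Delta_k$, and let $D_k$ be the closed region it bounds. We fix these ellipses
so thin that $D_2\cap\Delta_1=\emptyset$ and $D_k\cap D_{k+1}=\emptyset$ for
$2\le k<m$. Nothing is required of non-consecutive regions. Put
$$
\varepsilon=\max_{\Gamma_2}\left|\frac{\Psi_1}{P}\right|
=\max_{\Gamma_2}\bigl|\widehat s_{1,1}-R_{\bn,1}\bigr|.
$$
The next inequality is the heart of the proof. In view of \eqref{eq:ratio},
it is the bound by the geometric mean announced in the Introduction, with the
additional factor $\varepsilon^{1/k}$.

\begin{lemma}\label{lem:mean}
For $2\le k\le m$,
\begin{align}\label{eq:mean}
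|q_{k+1}|^{k}\le C\,\varepsilon\,|q_k|^{k+1}\quad
\text{on and outside }\Gamma_k.
\end{align}
\end{lemma}
\begin{proof}
We argue by induction on $k$, starting from
\begin{align}\label{eq:previous}
|q_k|^{k-1}\le C\,\varepsilon\,|q_{k-1}|^{k}\quad\text{on }\Gamma_k.
\end{align}
For $k=2$ this follows from \eqref{eq:ratio} and the definition of
$\varepsilon$. For $k>2$ it is the induction hypothesis, since $\Gamma_k$ lies
outside $\Gamma_{k-1}$.

The curve $\Gamma_k$ meets neither $\Delta_k$ nor $\Delta_{k+1}$. Apply
Lemma~\ref{lem:thin} to $q_k$ with $\theta=(k-1)/(2k)$ and to $q_{k+1}$ with
$\theta=1/2$. The product $T$ of the resulting polynomials satisfies
\begin{align}\label{eq:T}
|T|^2\asymp|q_k|^{(k-1)/k}\,|q_{k+1}|\quad\text{on }\Gamma_k,
\end{align}
and
$$
\deg T\le\frac{k-1}{2k}N_k+\frac12N_{k+1}\le N_k.
$$
By \eqref{eq:previous} and \eqref{eq:T},
$$
\left|\frac{T^2}{q_{k-1}q_{k+1}}\right|\le C\,\varepsilon^{1/k}
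\quad\text{on }\Gamma_k.
$$
The function on the left has no poles in $D_k$, so the same bound holds on
$\Delta_k$. Inserting it in \eqref{eq:test}, we get
$|T|^2\le C\varepsilon^{1/k}|q_k|^2$ on $\Gamma_k$. A second use of
\eqref{eq:T} gives
$$
|q_{k+1}|\le C\,\varepsilon^{1/k}|q_k|^{(k+1)/k}\quad\text{on }\Gamma_k.
$$
Finally, $q_{k+1}^k/q_k^{k+1}$ is holomorphic outside $\Delta_k$ and bounded at
infinity, because $kN_{k+1}\le(k+1)N_k$. The maximum principle completes the
induction.
\end{proof}

To reach the measures $s_{1,k}$, we need the functions
$$
\Psi_{j,k}(z)=\int\frac{\Psi_{j-1}(x)}{z-x}\,\dd s_{j,k}(x),\quad
1\le j\le k\le m,
$$
which are holomorphic outside $\Delta_j$; note that $\Psi_{k,k}=\Psi_k$. For
$j<k$ and $z\notin\Delta_{j+1}$, Fubini's theorem gives
\begin{align}\label{eq:divided}
\int\Psi_{j-1}(x)\,
\frac{\widehat s_{j+1,k}(x)-\widehat s_{j+1,k}(z)}{x-z}\,\dd\sigma_j(x)
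=\Psi_{j+1,k}(z).
\end{align}

\begin{lemma}\label{lem:mixed}
For $2\le j\le k\le m$,
$$
|\Psi_{j,k}|^{j}\le C\,\varepsilon\,|q_j|\quad\text{on and outside }\Gamma_j.
$$
\end{lemma}
\begin{proof}
The function $\Psi_{j,k}^j/q_j$ is holomorphic outside $\Delta_j$ and vanishes
at infinity, so it suffices to argue on $\Gamma_j$. Put
$u_j=(\varepsilon|q_j|)^{1/j}$. By \eqref{eq:ratio} and \eqref{eq:mean},
$$
|\Psi_j|\le C\,u_j\quad\text{and}\quad u_{j+1}\le C\,u_j\quad
\text{on }\Gamma_j.
$$
The first inequality is the case $j=k$. For $j<k$, identity
\eqref{eq:divided} gives
$$
\Psi_{j,k}=\widehat s_{j+1,k}\,\Psi_j-\Psi_{j+1,k}\quad\text{on }\Gamma_j.
$$
Since $\Gamma_j$ lies outside $\Gamma_{j+1}$, descending induction on $j$ shows
that $|\Psi_{j,k}|\le C(u_j+u_{j+1})\le Cu_j$ there.
\end{proof}

\begin{lemma}\label{lem:cotes}
The numbers $\lambda_{1,i}$ are positive. For $2\le k\le m$ and
$g\in\mathbb{P}_{n_k}$,
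$$
\sum_{i=1}^n\frac{g(x_i)^2}{\lambda_{1,i}}
\bigl(\lambda_{k,i}-w_k(x_i)\lambda_{1,i}\bigr)^2
\le C\,\varepsilon\,\max_{\Gamma_2}|g|^2.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:full}, $P$ is the OPRL of degree $n$ for
$\dd\tau_1=\dd\sigma_1/|Q_2|$. The Gaussian rule of $\tau_1$ is exact on
$\ell_iQ_2$ and on $\ell_i^2$. Hence its weights are
$\lambda_{1,i}/|Q_2(x_i)|$, and
\begin{align}\label{eq:positive}
\lambda_{1,i}=\int\ell_i(x)^2\frac{Q_2(x_i)}{Q_2(x)}\,\dd\sigma_1(x)>0.
\end{align}
Let $y$ be the midpoint of $\Delta_2$, and put
$$
B=\sum_{i=1}^n\frac{|q_2(x_i)|}{\lambda_{1,i}P'(x_i)^2(y-x_i)^2}.
$$
We claim that $B\le C$. Define $T\in\mathbb{P}_{n-1}$ by
$$
T(x_i)=\frac{|q_2(x_i)|}{\lambda_{1,i}P'(x_i)(y-x_i)},\quad i=1,\dots,n.
$$
Lagrange's formula and the Gaussian rule give, respectively,
$$
\frac{T(y)}{P(y)}=B,\quad
\int\frac{T^2}{|q_2|}\,\dd\sigma_1
=\sum_{i=1}^n\frac{\lambda_{1,i}T(x_i)^2}{|q_2(x_i)|}=B.
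$$
Thus \eqref{eq:test}, with $k=1$ and $z=y$, says that $B^2\le CB$, and the claim
follows.

By \eqref{eq:chain}, $\Psi_{2,k}(z)=O(z^{-n_k-1})$ at infinity. The function
$\bigl((z-y)g(z)\Psi_{2,k}(z)\bigr)^2/q_2(z)$ is therefore holomorphic outside
$\Delta_2$ and bounded at infinity. Lemma~\ref{lem:mixed} and the maximum
principle give
$$
g(x)^2\,\Psi_{2,k}(x)^2\le C\,\varepsilon\,
\frac{|q_2(x)|}{(y-x)^2}\,\max_{\Gamma_2}|g|^2,\quad x\in\Delta_1.
$$
On the other hand, \eqref{eq:divided} with $j=1$ and $z=x_i$ is the identity
$$
\lambda_{k,i}-w_k(x_i)\lambda_{1,i}=\frac{\Psi_{2,k}(x_i)}{P'(x_i)}.
$$
The sum in the statement is thus at most
$C\varepsilon B\max_{\Gamma_2}|g|^2$.
\end{proof}

From now on the multi-index is arbitrary.

\begin{theorem}\label{thm:cotes}
There are a constant $C$ and a compact set
$K\subset\mathbb{C}\setminus\Delta_1$, depending only on the Nikishin system,
with the following property. For every multi-index $\bn$ there is an index $d$,
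with $n_d=\max_kn_k$, such that all the $\lambda_{d,i}$ have the sign of
$s_{1,d}$ and, for $k=1,\dots,m$,
\begin{align}\label{eq:main}
\sum_{i=1}^n\frac1{|\lambda_{d,i}|}
\left(\lambda_{k,i}-\frac{w_k(x_i)}{w_d(x_i)}\lambda_{d,i}\right)^2
\le C\max_K\bigl|\widehat s_{1,d}-R_{\bn,d}\bigr|.
\end{align}
Moreover, the simultaneous Gaussian rules are uniformly stable:
\begin{align}\label{eq:stable}
\sup_{\bn}\,\sum_{i=1}^n|\lambda_{k,i}|<\infty,\quad k=1,\dots,m.
\end{align}
\end{theorem}
\begin{proof}
Choose the member of the list in Lemma~\ref{lem:order} that corresponds to
$\bn$. Then $P$ is the MOPRL of $\mathcal{N}(\rho_1,\dots,\rho_m)$ at an ordered
multi-index. Let $\widetilde\lambda_{j,i}=\int\ell_i\widetilde w_j\,\dd\rho_1$
be the Cotes numbers of that system. By Lemma~\ref{lem:cotes},
$\widetilde\lambda_{1,i}>0$. Since $\rho_1=|s_{1,d}|$, this is the assertion
about signs, and $\widetilde\lambda_{1,i}=|\lambda_{d,i}|$.

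Because $\deg g_{k,j}\le n_{\pi(j)}$, orthogonality allows us to replace
$g_{k,j}(x)$ by $g_{k,j}(x_i)$ in
$\int\ell_i\,g_{k,j}\widetilde w_j\,\dd\rho_1$. Thus \eqref{eq:g} gives
$\lambda_{k,i}=\sum_jg_{k,j}(x_i)\widetilde\lambda_{j,i}$, and consequently
$$
\lambda_{k,i}-\frac{w_k(x_i)}{w_d(x_i)}\lambda_{d,i}
=\sum_{j=2}^mg_{k,j}(x_i)
\bigl(\widetilde\lambda_{j,i}-\widetilde w_j(x_i)\widetilde\lambda_{1,i}\bigr).
$$
Apply Lemma~\ref{lem:cotes} to each term. Only finitely many systems and
polynomials occur, so \eqref{eq:main} holds with $K$ the union of their curves
$\Gamma_2$.

By \eqref{eq:exact}, $\sum_i|\lambda_{d,i}|=|s_{1,d}|(\Delta_1)$. Hence the
right-hand side of \eqref{eq:main} is bounded, and the Cauchy--Schwarz
inequality gives
\begin{align}\label{eq:l1}
\sum_{i=1}^n\left|\lambda_{k,i}-\frac{w_k(x_i)}{w_d(x_i)}\lambda_{d,i}\right|
\le C\max_K\bigl|\widehat s_{1,d}-R_{\bn,d}\bigr|^{1/2}\le C.
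\end{align}
On $\Delta_1$ we have $|w_k/w_d|\le C(1+|x|)$, which is majorised there by a
fixed polynomial of degree at most one. The $d$th rule is exact on
$\mathbb{P}_1$, so $\sum_i|w_k(x_i)\lambda_{d,i}/w_d(x_i)|\le C$. This proves
\eqref{eq:stable}.
\end{proof}

\begin{theorem}\label{maintheorem}
Let $\mathcal{N}(\sigma_1,\dots,\sigma_m)$ be a Nikishin system as in
Section~2. Suppose that $\sigma_1$ is the only positive measure on $\Delta_1$
with its moments, which is automatic when $\Delta_1$ is compact. Let $\bn$ run
through any sequence of multi-indices with $n_1+\cdots+n_m\to\infty$. Then the
following statements hold for every $k=1,\dots,m$.
\begin{enumerate}
\item[(i)] $R_{\bn,k}\to\widehat s_{1,k}$ uniformly on compact subsets of
$\mathbb{C}\setminus\Delta_1$.
\item[(ii)] If $f$ is a bounded Borel function on $\Delta_1$ which is
continuous $\sigma_1$-almost everywhere, then
$$
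\sum_{i=1}^n\lambda_{k,i}f(x_i)\longrightarrow\int f\,\dd s_{1,k}.
$$
Moreover, $\sum_i|\lambda_{k,i}|\to|s_{1,k}|(\Delta_1)$.
\item[(iii)] Let $\Delta_1$ be compact, and let $\Phi$ map its complement
conformally onto the exterior of the unit disc, with $\Phi(\infty)=\infty$.
For every multi-index and every $z\notin\Delta_1$,
$$
\bigl|\widehat s_{1,k}(z)-R_{\bn,k}(z)\bigr|
\le C\,\frac{|\Phi(z)|^{-(n+n_k+1)}}{(1-|\Phi(z)|^{-1})^2},
$$
where $C$ depends only on the system.
\end{enumerate}
\end{theorem}
\begin{proof}
Splitting the sequence, we may assume that the index $d$ of
Theorem~\ref{thm:cotes} is fixed. Choose $c$ with $|s_{1,d}|\le c\,\sigma_1$.
If a positive measure $\beta$ on $\Delta_1$ has the moments of $|s_{1,d}|$,
then $c\,\sigma_1-|s_{1,d}|+\beta$ has those of $c\,\sigma_1$, and so
$\beta=|s_{1,d}|$. By \eqref{eq:exact}, the positive measures
$$
\alpha_{\bn}=\sum_{i=1}^n|\lambda_{d,i}|\,\delta_{x_i}
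$$
have the moments of $|s_{1,d}|$ up to order $n$. By the method of moments,
$\int F\,\dd\alpha_{\bn}\to\int F\,\dd|s_{1,d}|$ for every continuous function
$F$ of polynomial growth on $\Delta_1$.

This has two consequences. First, $R_{\bn,d}\to\widehat s_{1,d}$ outside
$\Delta_1$, uniformly on $K$ by Vitali's theorem, so the left-hand side of
\eqref{eq:l1} tends to zero. Secondly, the positive measures
$|w_k/w_d|\,\alpha_{\bn}$ converge weakly to $|s_{1,k}|$. Together with the
portmanteau theorem, these facts prove (ii). Taking $f(x)=1/(z-x)$ gives
pointwise convergence in (i), and \eqref{eq:stable} makes it locally uniform.

For (iii) we may take $\Delta_1=[-1,1]$. With $\zeta=1/\Phi(z)$, suitably
normalised,
$$
\frac1{z-x}=\frac{2\zeta}{1-\zeta^2}
\left(1+2\sum_{j=1}^\infty\zeta^j\cos(j\arccos x)\right).
$$
Integrate this series against $s_{1,k}-\sum_i\lambda_{k,i}\delta_{x_i}$. By
\eqref{eq:exact}, the terms with $j<n+n_k$ vanish, and by \eqref{eq:stable} the
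total variation of this measure is bounded independently of $\bn$. Summing the
remaining terms gives the estimate.
\end{proof}

\begin{remark}
The exponent in (iii) cannot be increased for any $\bn$ or $k$. Indeed,
$\int x^{n_k}P\,\dd s_{1,k}\ne0$, since otherwise $P$ would be a solution of
too low a degree for the multi-index with $n_k$ replaced by $n_k+1$. By
\eqref{eq:error}, the error has a zero of order exactly $n+n_k+1$ at infinity.
Nor can determinacy simply be omitted, since the multi-indices $(n,0,\dots,0)$
give back the setting of Stieltjes' theorem. Theorem~\ref{thm:cotes}, however,
does not use it.
\end{remark}

\section{Extensions and limitations}\label{sec:ext}

\subsection{The signs of the Cotes numbers}
Theorem~\ref{thm:cotes} determines the signs for one measure of the system.
A mild lower bound on $\sigma_1$ determines them for all.

\begin{prop}\label{prop:signs}
Suppose that $\Delta_1$ is compact and that there are $c,A>0$ such that
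$\sigma_1(J)\ge c|J|^A$ for every interval $J\subset\Delta_1$. Then, except for
finitely many multi-indices, $\lambda_{k,i}$ has the sign of $s_{1,k}$ for all
$k$ and $i$.
\end{prop}
\begin{proof}
By \eqref{eq:main} and Theorem~\ref{maintheorem}\,(iii), there is $\theta<1$
such that
$$
\left|\lambda_{k,i}-\frac{w_k(x_i)}{w_d(x_i)}\lambda_{d,i}\right|
\le C\,\theta^n|\lambda_{d,i}|^{1/2}.
$$
Since $|w_k/w_d|\asymp1$ on $\Delta_1$, it suffices to show that
$|\lambda_{d,i}|\ge n^{-2A}/C$.

Formula \eqref{eq:positive}, applied to the reordered system, gives
$|\lambda_{d,i}|=\int F\,\dd|s_{1,d}|$. Here $F$ is a rational function,
non-negative on $\Delta_1$, with $F(x_i)=1$ and at most $3n$ poles, counted
with multiplicity, all in $\Delta_2\cup\{\infty\}$. Let
$M=\max_{\Delta_1}F\ge1$. The Green function of the complement of $\Delta_1$,
with pole at any point of $\Delta_2\cup\{\infty\}$, is at most
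$C\dist(z,\Delta_1)^{1/2}$ near $\Delta_1$. By the maximum principle,
$|F|\le CM$ within distance $n^{-2}/C$ of $\Delta_1$. Cauchy's estimate gives
$|F'|\le Cn^2M$ on $\Delta_1$, so $F\ge1/2$ on a subinterval of length at least
$n^{-2}/C$. The required bound follows.
\end{proof}

\subsection{Angelesco sets}
Theorem~\ref{maintheorem} has no counterpart for separated supports. Let the
convex hulls of the supports of $\nu_1$ and $\nu_2$ be $[a_1,b_1]$ and
$[a_2,b_2]$, with $b_1<z<a_2$. For the multi-index $(n,0)$,
$$
\frac{P(x)}{P(z)}\ge\left(1+\frac{a_2-z}{z-a_1}\right)^n,\quad x\in[a_2,b_2],
$$
and the analogue of \eqref{eq:error} shows that the approximants to
$\widehat\nu_2(z)$ diverge. For Markov's monotonicity theorem the situation is
reversed, as the following converse to \cite[Theorem 3.2]{CG25} shows. Recall
that a system is perfect if, at every multi-index, each nonzero solution of the
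type II conditions has full degree.

\begin{theorem}\label{thm:converse}
Let $\nu_1,\dots,\nu_m$ be a perfect system of finite positive Borel measures
with compact supports and no atoms. By a monotone deformation we mean the
replacement of one measure $\dd\nu_k$ by $e^{t\phi}\,\dd\nu_k$, where $\phi$ is
bounded and non-decreasing. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The convex hulls of the supports have pairwise disjoint interiors.
\item[(ii)] For every multi-index and every monotone deformation, the zeros of
the MOPRL are real and are non-decreasing functions of $t$ near $t=0$.
\item[(iii)] For every multi-index and every monotone deformation, the sum of
the zeros has a non-negative derivative at $t=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
That (i) implies (ii) is the theorem of Castillo and Gordillo-N\'u\~nez, and
(ii) plainly implies (iii). Assume (iii). Since the other entries of the
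multi-index may be taken to be zero, it suffices to consider two measures. Let
$p_r$ be the monic OPRL of $\nu_1$, and put
$$
\gamma_r=\frac{\int p_r^2\,\dd\nu_1}{\int p_{r-1}^2\,\dd\nu_1},\quad
I_r=\int p_r\,\dd\nu_2,\quad c_r=\frac{I_{r+1}}{I_r}.
$$
Perfectness gives $I_r\ne0$, and the MOPRL at $(r,1)$ is $p_{r+1}-c_rp_r$. The
sum of its zeros, $\Sigma_r$, is $c_r$ plus the sum of the zeros of $p_{r+1}$.

First deform $\nu_1$, with $\phi(x)=x$ on its support. Differentiation of the
orthogonality conditions gives $\partial p_r/\partial t=-\gamma_rp_{r-1}$.
Therefore, for $r\ge1$,
$$
\frac{\dd\Sigma_r}{\dd t}(0)
=\gamma_{r+1}+\left(-\gamma_{r+1}+\gamma_r\frac{I_{r+1}I_{r-1}}{I_r^2}\right)
=\gamma_r\frac{c_r}{c_{r-1}}.
$$
By (iii), all the $c_r$ have the same sign. The reflection $x\mapsto-x$
preserves (iii) and reverses this sign. We may thus assume that $c_r>0$, and
hence $I_r>0$, for every $r$.

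Next deform $\nu_2$, with $\phi=\mathbf 1_{(y,\infty)}$. Then
$$
0\le I_r\frac{\dd\Sigma_r}{\dd t}(0)
=\int_{(y,\infty)}(p_{r+1}-c_rp_r)\,\dd\nu_2
=-\int_{(-\infty,y]}(p_{r+1}-c_rp_r)\,\dd\nu_2.
$$
Divide by $\nu_2((-\infty,y])$ and let $y$ decrease to $a=\min\supp\nu_2$. We
obtain $p_{r+1}(a)\le c_rp_r(a)$ for every $r$. Two consecutive OPRL have no
common zero, so either $p_r(a)>0$ for all $r$, or $p_r(a)<0$ for all large $r$.
By interlacing, the number of zeros of $p_r$ in $(a,\infty)$ increases by at
most one at each step. Its parity is eventually constant, so this number is
bounded.

On the other hand, every interval of positive $\nu_1$-measure contains a zero
of $p_r$ for all large $r$ (see \cite[Theorem 6.1.1]{S75}). If
$\nu_1((a,\infty))$ were positive, then, as there are no atoms, $(a,\infty)$
would contain arbitrarily many disjoint intervals of this kind. Hence
$\supp\nu_1\subset(-\infty,a]$, which proves (i).
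\end{proof}

Each of Markov's theorems thus singles out its own class. Monotonicity under
independent deformations belongs to Angelesco sets and, under the hypotheses
above, to them alone, while convergence at every multi-index holds on Nikishin
systems. Our proof of the latter uses the compactness of
$\Delta_2,\dots,\Delta_m$ and the gaps between consecutive intervals. It does
not cover touching intervals or unbounded inner generators. For such systems,
convergence near the diagonal is studied in \cite{BL92,FL11b}, and we leave
open whether a restriction such as \eqref{eq:near} can be removed there too.

\end{document}
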